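\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsthm,amsmath,times}
\usepackage[authoryear,round]{natbib}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bdelta}{\boldsymbol\delta}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathsf E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{center}
{\Large Optimal and exact calibration of the spatial R2D2 prior}\\\vspace{6pt}
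Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The spatial R2D2 prior chooses the distribution of the global variance in a Gaussian process regression so that the Bayesian coefficient of determination is approximately $\mathsf{Beta}(a,b)$. We determine how accurately this can be done. Let $\alpha$ be the shape parameter of the gamma distribution matched to the sample variance of the standardized signal. Existing moment-based priors have total variation error of order $1/\alpha$. We show that the smallest attainable error, in the worst case over designs, has exact order $\alpha^{a+b-1}\exp(-\pi\alpha/2-c\alpha^{1/3})$, where $c\approx7.96$ is an explicit multiple of the first zero of the Airy function. For $a\ge1/2$ and almost every design spectrum, no prior on the global variance is exact, and the threshold $1/2$ is sharp. Finally, we show that one additional latent scale gives an exact, conditionally Gaussian prior for every design with $n>2a+1$ observations, together with conjugate Gibbs updates.
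\end{abstract}

\section{Introduction}\label{s:intro}

Gaussian processes are a standard way to model spatial dependence in regression, but their variance parameters are hard to elicit. The variation that a process shows over the sampled locations depends on its range and on the design as well as on its marginal variance. The R2D2 framework of \citet{zhang} addresses such problems by starting from a beta prior on the coefficient of determination and working back to the variance components.

\citet{ybr} brought this idea to spatial models, using the Bayesian coefficient of determination $R_n^2$ of \citet{gelman}. In their model $R_n^2/(1-R_n^2)=WS$, where $W$ is the global variance and $S$ is an independent Gaussian quadratic form. They replace $S$ by a gamma variable with shape $\alpha$ and derive a prior for $W$ under which $R_n^2$ is approximately $\mathsf{Beta}(a,b)$. No error bound is given. More recently, \citet{amk} calibrated additive Gaussian processes through the mean of $S$, and noted that this does not match the distribution of $R_n^2$. Exact constructions are known in linear regression. \citet[Proposition 2]{zhang} give a mixture of $g$-priors, which covers the case where $S$ is exactly gamma. For other covariance matrices they restrict the coefficients to an ellipsoid, which gives up conditional normality.

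In this work, we solve the calibration problem up to constant factors. We first show that both moment-based priors have error of order $1/\alpha$. We then construct a prior for $W$ whose error is at most a constant times
\[
\alpha^{a+b-1}\exp\{-\pi\alpha/2-(7.96\ldots)\,\alpha^{1/3}\}
\]
for every design, and we exhibit designs on which no prior does better. One would prefer an exact prior for $W$. We prove that this is impossible for almost every spectrum when $a\ge1/2$, a range that contains every choice of $(a,b)$ used numerically by \citet{ybr}. Exactness can be restored by a small change to the model that keeps it conditionally Gaussian.

Our arguments relate to earlier work in two further ways. First, the main step is a sharp zero-free region for the moments $\E S^s$. Up to gamma factors, these are rank-one multiplicative spherical integrals. Their exponential growth was studied by \citet{mp} and \citet{husson}, following the additive case of \citet{gm}. We use a contour integral and saddle point equation of the same type as \citet{mp}, but we must follow the saddle point along the imaginary axis, uniformly over spectra, until it meets a second one. The Airy function arises there in the classical way \citep{cfu}. Second, our exact prior reweights a base measure by a function of $R_n^2$, as in the marginally specified priors of \citet{khd}. We choose the base measure so that the weight is explicit and conjugate.

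Section \ref{s:model} sets out the model. Section \ref{s:prior} states the results and gives examples, Section \ref{s:comp} describes posterior computation, and Section \ref{s:conc} concludes. All proofs are in the Supplementary Materials.

\section{Spatial Gaussian process model}\label{s:model}

\subsection{Modeling framework}

We use the model of \citet{ybr},
\[
\bY=\beta_0\one_n+\bX\bbeta+\btheta+\boldsymbol\varepsilon,\qquad
\boldsymbol\varepsilon\sim\mathsf{Normal}(\mathbf 0,\sigma^2\bI_n),
\]
with a fixed $n\times p$ covariate matrix $\bX$. Put $\bdelta=(\bbeta^T,\btheta^T)^T$ and $\bC=(\bX,\bI_n)$. The prior on the effects is
\begin{equation}\label{e:base}
\bdelta\mid\sigma^2,W,\bphi,\bpsi\sim\mathsf{Normal}(\mathbf 0,\sigma^2W\bD),\qquad
\bD=\operatorname{diag}(\phi_1,\dots,\phi_p,\phi_{p+1}\Sigma_{\bpsi}).
\end{equation}
Here $\bphi$ is a vector of positive proportions and $\Sigma_{\bpsi}$ is a positive definite correlation matrix. We allow $p=0$. Calibration is conditional on $(\sigma^2,\bphi,\bpsi)$, and we call $(n,\bX,\bphi,\Sigma_{\bpsi})$ the \emph{design}.

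\subsection{Bayesian coefficient of determination}

Let $\bP=(\bI_n-\one_n\one_n^T/n)/(n-1)$. The sample variance of the linear predictor is $v_n=\bdelta^T\bC^T\bP\bC\bdelta$, and $R_n^2=v_n/(v_n+\sigma^2)$. Under (\ref{e:base}),
\[
\frac{R_n^2}{1-R_n^2}=WS,\qquad S=\sum_{j=1}^r\lambda_jZ_j^2 ,
\]
where the $Z_j$ are independent standard normal variables, independent of $W$. The \emph{spectrum} $\lambda_1\ge\dots\ge\lambda_r>0$ consists of the $r=n-1$ nonzero eigenvalues of $\bA=\bP\bC\bD\bC^T$. Up to scale, every positive spectrum occurs.\footnote{Take a positive semidefinite matrix with this spectrum and null vector $\one_n$. Add $\one_n\mathbf u^T+\mathbf u\one_n^T$ to make the diagonal constant, add a large multiple of $\one_n\one_n^T$, and rescale.} The mean of $S$ and the shape of the moment-matched gamma distribution are
\[
\mu_S=\tr\bA,\qquad \alpha=\frac{(\tr\bA)^2}{2\tr(\bA^2)} .
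\]

Let $U\sim\mathsf{BP}(a,b)$ be a beta prime variable, so that $U/(1+U)\sim\mathsf{Beta}(a,b)$. The \emph{error} of a prior for $W>0$ is the total variation distance between the law of $R_n^2$ and $\mathsf{Beta}(a,b)$. It equals $\dtv(WS,U)$. The prior is \emph{exact} if its error is zero. We define
\[
\Delta(\alpha_0)=\sup_{\text{designs with }\alpha\ge\alpha_0}\ \inf_{\text{priors for }W}\dtv(WS,U),
\]
where the prior may depend on the design. Throughout, $a,b>0$ are fixed.

\section{Calibrated spatial R2D2 priors}\label{s:prior}

\subsection{Moment-based priors}

The prior of \citet{ybr} is $W=U/S'$, where $S'$ is an independent gamma variable with the mean and variance of $S$. The normalization of \citet{amk} corresponds to $W=U/\mu_S$. Let $f(x)=e^{ax}(1+e^x)^{-a-b}/B(a,b)$ be the density of $\log U$.

\begin{prop}\label{p:old}
Neither prior is exact for any design. Uniformly over designs, as $\alpha\to\infty$,
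\[
\dtv(US/S',U)=\frac{\|f''\|_1}{2\alpha}+O(\alpha^{-3/2}),\qquad
\dtv(US/\mu_S,U)=\frac{\|f'+f''\|_1}{4\alpha}+O(\alpha^{-3/2}).
\]
\end{prop}

\noindent
The first error remains even when $S$ is exactly gamma. Dividing by an independent copy of $S$ doubles the variance of $\log S$ instead of removing it.

\subsection{Prior derivation}

To remove $S$ we must deconvolve. Write
\[
F(s)=\E U^s=\frac{\Gamma(a+s)\Gamma(b-s)}{\Gamma(a)\Gamma(b)},\qquad M(s)=\E(S/\mu_S)^s .
\]
An exact prior must satisfy $\E(\mu_SW)^s=F(s)/M(s)$, so the zeros of $M$ are the obstacle. Let $z_1=-2.3381\ldots$ be the first zero of the Airy function $\Ai$, and put
\[
T_\alpha=\frac\alpha2+c_*\Big(\frac\alpha2\Big)^{1/3},\qquad c_*=\frac{1+\sqrt3}{2}\,|z_1|=3.1939\ldots .
\]

\begin{prop}\label{p:zero}
For every $N>0$ there is $K>0$ such that, for every design with $\alpha\ge K$,
\[
|M(\tau+it)|\ge K^{-1}e^{-\pi|t|/2}\qquad\text{whenever }|\tau|\le N,\ |t|\le T_\alpha-K .
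\]
\end{prop}

\noindent
We can therefore invert $F/M$ up to frequency $T_\alpha-K$. With a suitable cutoff the inverse is positive on a long interval and defines a prior. This gives the upper bound in our main result.

\begin{thm}\label{t:main}
There are constants $0<c<C$, depending only on $(a,b)$, such that for all $\alpha\ge C$,
\[
c\,\alpha^{a+b-1}e^{-\pi T_\alpha}\le\Delta(\alpha)\le C\,\alpha^{a+b-1}e^{-\pi T_\alpha}.
\]
The upper bound is attained by the prior defined in (\ref{e:g}). The lower bound holds already for blocked compound symmetry designs without covariates.
\end{thm}

\subsection{Properties}

Theorem \ref{t:main} shows that some designs have no exact prior for $W$. The next result shows that this is the rule when $a\ge1/2$.

\begin{thm}\label{t:exist}
Let $r\ge3$ and $b>0$.
\begin{enumerate}
\item[(i)] If $a\ge1/2$ and the numbers $\log(\lambda_j/\lambda_1)$, $2\le j\le r$, are linearly independent over $\mathbb Q$, then no prior for $W$ is exact. This applies to Lebesgue-almost every spectrum.
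\item[(ii)] If $a<1/2$, there is $\epsilon=\epsilon(a,b,r)>0$ such that an exact prior exists whenever $\lambda_{j+1}<\epsilon\lambda_j$ for all $j<r$.
\end{enumerate}
\end{thm}

\paragraph{Example 1 -- Compound symmetry.} With no covariates and common correlation $\rho$, $S$ is gamma with shape $\alpha=(n-1)/2$. For $a<\alpha$, an exact prior is $W=\alpha V_1/\{(1-\rho)V_2\}$ with independent $V_1\sim\mathsf{Beta}(a,\alpha-a)$ and $V_2\sim\mathsf{Gamma}(b,1)$. This is the mixture of \citet{zhang}.

\paragraph{Example 2 -- Blocked compound symmetry.} Take $m$ independent blocks of equal size, with correlation $\rho$ within blocks. Then $(n-1)\bA$ has eigenvalue $1-\rho+\rho n/m$ with multiplicity $m-1$, and $1-\rho$ with multiplicity $n-m$. As $n\to\infty$,
\begin{equation}\label{e:block}
S\to1-\rho+(\rho/m)\chi^2_{m-1}
\end{equation}
in distribution, and the mean and variance converge. The worst case in Theorem \ref{t:main} has this form, with $\rho\approx1/2$ and $m\approx\alpha/2$.

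\paragraph{Example 3 -- Correlation with a nugget.} Take no covariates, $n\ge4$ and $\Sigma=(1-\rho)\bI_n+\rho\Sigma_0$. Suppose that the compression of $\Sigma_0$ to $\one_n^\perp$ has distinct eigenvalues $\ell_j$. The spectrum is proportional to $\ell_j+(1-\rho)/\rho$, so each nontrivial rational relation in Theorem \ref{t:exist}(i) holds for only finitely many $\rho$. Hence for $a\ge1/2$ there is no exact prior for $W$, except possibly at countably many $\rho$.

\subsection{An exact prior}

To obtain exactness we modify (\ref{e:base}). Let $p_0(\bdelta\mid W)$ be the normal density in (\ref{e:base}), and define
\begin{equation}\label{e:tilt}
\pi(W,\bdelta\mid\sigma^2,\bphi,\bpsi)=\frac{W^{a-1}(1-R_n^2)^{a+b}}{B(a,b)\,m_a(\bphi,\bpsi)}\,p_0(\bdelta\mid W),
\end{equation}
where
\[
m_a(\bphi,\bpsi)=\frac1{\Gamma(a)}\int_0^\infty u^{a-1}\det(\bI_n+2u\bA)^{-1/2}\,du .
\]

\begin{thm}\label{t:exact}
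If $a<(n-1)/2$, then for every design (\ref{e:tilt}) is a probability density under which $R_n^2\sim\mathsf{Beta}(a,b)$. It admits a latent variable $\gamma>0$ such that
\[
\bdelta\mid W,\gamma,\sigma^2,\bphi,\bpsi\sim\mathsf{Normal}\big(\mathbf 0,\ \sigma^2\{(W\bD)^{-1}+2\gamma\bC^T\bP\bC\}^{-1}\big).
\]
If $a>(n-1)/2$, no mixture of centered normal distributions for $\bdelta$ gives $R_n^2\sim\mathsf{Beta}(a,b)$.
\end{thm}

\section{Posterior computation}\label{s:comp}

Complete (\ref{e:tilt}) with $\sigma^2\sim\mathsf{IG}(a_0,b_0)$, a normal prior for $\beta_0$, and any prior $\pi(\bphi,\bpsi)$. Write $Q=\bdelta^T\bD^{-1}\bdelta$ and $\mathbf e=\bY-\beta_0\one_n-\bC\bdelta$, and use rate parameters. The joint density (\ref{e:aug}) gives the following full conditionals.
\begin{enumerate}
\item $\beta_0$ has the usual normal update.
\item $\bdelta\sim\mathsf{Normal}(\mathbf V\bC^T(\bY-\beta_0\one_n),\sigma^2\mathbf V)$, where $\mathbf V^{-1}=\bC^T\bC+(W\bD)^{-1}+2\gamma\bC^T\bP\bC$.
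\item $\sigma^2\sim\mathsf{IG}(a_0+n+p/2,\ b_0+\mathbf e^T\mathbf e/2+Q/(2W)+\gamma v_n)$.
\item $W\sim\mathsf{IG}((n+p)/2-a,\ Q/(2\sigma^2))$.
\item $\gamma\sim\mathsf{Gamma}(a+b,\ 1+v_n/\sigma^2)$.
\item $(\bphi,\bpsi)$ has a Metropolis--Hastings step with target $\pi(\bphi,\bpsi)\,p_0(\bdelta\mid W)/m_a(\bphi,\bpsi)$.
\end{enumerate}
The last step needs the eigenvalues of $\bA$ and a one-dimensional integral.

\section{Conclusion}\label{s:conc}

A prior on the global variance can calibrate $R_n^2$ with exponentially small error, and Theorem \ref{t:main} gives the exact worst-case order. Its constants $c$ and $C$ are not explicit, so it does not give a numerical guarantee at small $\alpha$, such as the values between $4$ and $7$ tabulated by \citet{ybr}. The prior (\ref{e:tilt}) is exact in that regime as well. Its cost is that the effects are Gaussian given two scales rather than one, which Theorem \ref{t:exist} shows to be unavoidable in general.

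We have not classified every spectrum that admits an exact prior for $W$. Nor have we studied calibration that holds only after averaging over $(\bphi,\bpsi)$, or compared the priors on data.

\clearpage
\begin{center}{\Large Supplementary Materials}\end{center}

\section{Technical proofs}

Positive constants $c,C$ may change from line to line, and other notation is local to each proof. We use two classical facts \citep{olver}. The zeros of
\[
\Ai(z)=\frac1{2\pi i}\int_{\infty e^{-i\pi/3}}^{\infty e^{i\pi/3}}e^{V^3/3-zV}\,dV
\]
are simple and lie in $(-\infty,z_1]$. By Stirling's formula, for bounded $\tau$ and $|t|\ge1$,
\begin{equation}\label{e:stir}
|\Gamma(\tau+it)|\asymp|t|^{\tau-1/2}e^{-\pi|t|/2},\qquad |F(\tau+it)|\asymp|t|^{a+b-1}e^{-\pi|t|}.
\end{equation}

\subsection*{Preliminaries}

The scale of $S$ can be absorbed into $W$, so we take $\mu_S=1$ unless stated otherwise. With $\mu_j=2\lambda_j$ we have $\sum\mu_j=2$ and $\sum\mu_j^2=2/\alpha$. Hence $\mu_1\le(2/\alpha)^{1/2}$ and $r\ge2\alpha$. Since $\E e^{uS}=\prod_j(1-\mu_ju)^{-1/2}$, the Laplace inversion formula for $y^s$ gives
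\begin{equation}\label{e:hankel}
M(s)=\frac{\Gamma(1+s)}{2\pi i}\int_{\re u=u_0}u^{-1-s}\prod_j(1-\mu_ju)^{-1/2}\,du,\qquad0<u_0<1/\mu_1 .
\end{equation}
This holds for $\re s>0$ by Fubini's theorem, and for $\re s>-r/2$ by analytic continuation.

\begin{lem}\label{l:mom}
For each $q\ge1$, as $\alpha\to\infty$, we have $\E S^{\pm q}=O(1)$ and $\E|S-1|^q=O(\alpha^{-q/2})$, uniformly over designs. In particular $M\to1$ uniformly on compact subsets of $\mathbb C$.
\end{lem}

\begin{proof}
The $j$th cumulant of $\sqrt\alpha(S-1)$, $j\ge2$, is at most $(j-1)!(\mu_1\sqrt\alpha)^{j-2}\le(j-1)!\,2^{j/2}$. This bounds the central and positive moments. Jensen's inequality with weights $\mu_j/2$ gives
\[
-\log\E e^{-uS}=\int_0^u\sum_j\frac{\mu_j/2}{1+\mu_jv}\,dv\ge\alpha\log(1+u/\alpha).
\]
Integrating $\E e^{-uS}$ against $u^{q-1}/\Gamma(q)$ yields $\E S^{-q}\le\alpha^q\Gamma(\alpha-q)/\Gamma(\alpha)$.
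\end{proof}

For a probability measure $\nu$ on $[0,\infty)$ and $w=x+iy$ with $y>0$, put
\[
G(w)=\int\frac{d\nu(\mu)}{w-\mu},\qquad H=\frac1G,\qquad w-H(w)=\xi-iy\kappa\quad(\xi,\kappa\in\mathbb R).
\]
Note that $\re G$ and $\re H$ have the same sign. Let $\nu_*=(\delta_0+\delta_1)/2$, with transform $G_*$, and let $w_*=(1+i)/2$. Then $G_*(w_*)=-i$.

\begin{lem}\label{l:cauchy}
Suppose that $\nu$ has mean at most $m$.
\begin{enumerate}
\item[(a)] $|H'(w)-1|\le\kappa$. If $\re H(w)\le0$, then $x\le m(1+\kappa)$ and $2y\kappa\le m(1+\kappa)$.
\item[(b)] Let $\eta=G(w_*)+i$. Then $\im\eta-\re\eta\le2m-1$. Moreover $|G-G_*|\le C\{|\eta|+(2m-1)_+\}$ on any compact subset of the upper half-plane, with $C$ depending only on that set.
\item[(c)] Let $m=1/2$ and $\re H(w)\le0$. If $y=1/2$ and $x\ge0$, then $\im G(w)\le-1$. If $y\ge1/2$ and $\nu\ne\nu_*$, then $\kappa<1$.
\end{enumerate}
\end{lem}

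\begin{proof}
(a) First let $\nu$ have finite support in $(0,\infty)$. The rational function $1/(wG)$ has simple poles with negative residues, at $0$ and between consecutive atoms of $\nu$. Expanding at infinity, we obtain
\[
H(w)=w-\int\frac{w}{w-\mu}\,d\rho(\mu)
\]
for a positive measure $\rho$ on $[0,\infty)$ whose mass is the mean of $\nu$. Thus
\[
\kappa=\int\frac{\mu\,d\rho}{|w-\mu|^2},\qquad H'=1+\int\frac{\mu\,d\rho}{(w-\mu)^2},\qquad\xi+x\kappa=\int\frac{|w|^2\,d\rho}{|w-\mu|^2}.
\]
So $|H'-1|\le\kappa$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{e:cs}
\xi^2+y^2\kappa^2\le m(\xi+x\kappa).
\end{equation}
Both inequalities extend to general $\nu$ by weak approximation with converging means. If $\re H\le0$ then $x\le\xi$, so $\xi^2+y^2\kappa^2\le m\xi(1+\kappa)$. This gives $0\le\xi\le m(1+\kappa)$ and $2y\kappa\le m(1+\kappa)$.

(b) Put $d=2\mu-1\ge-1$. Then $G(w_*)=-2\int(d+i)/(1+d^2)\,d\nu$, and
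\[
0\le\Xi:=\int\frac{(d+1)(d-1)^2}{1+d^2}\,d\nu=\int\Big(d-1+\frac{2-2d}{1+d^2}\Big)d\nu\le2m-1+\re\eta-\im\eta .
\]
The function $d\mapsto(1+d^2)/(w-\mu)$ has a bounded third derivative, locally uniformly in $w$. By Hermite interpolation at $-1,1,1$, it equals a quadratic with bounded coefficients plus $O((d+1)(d-1)^2)$. Divide by $1+d^2$ and integrate against $\nu-\nu_*$. The quadratic contributes $O(|\eta|)$ and the remainder contributes $O(\Xi)$.

(c) For the first claim, put $\ell=\xi-x\ge0$ and $\varrho=|H-i/2|=(\ell^2+\kappa^2/4)^{1/2}$. The claim is equivalent to $\varrho\le1/2$. Inequality (\ref{e:cs}) reads
\[
\varrho^2+2x\ell+x^2\le(x+\ell)/2+x\kappa/2 .
\]
If $\varrho>1/2$, then $x+\ell>0$ and the right side is less than $\varrho(x+\ell)+x\varrho$. Hence $\varrho(\varrho-\ell)-2x(\varrho-\ell)+x^2<0$. This is impossible, since the left side is at least $(\varrho-\ell-x)^2$.

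For the second claim, (a) gives $\kappa\le1$, with equality only if $y=1/2$. In that case (\ref{e:cs}) gives $\xi^2+1/4\le(\xi+x)/2\le\xi$, so $\xi=x=1/2$. Then $w=w_*$ and $\eta=0$, and (b) forces $\nu=\nu_*$.
\end{proof}

\subsection*{Proof of Proposition \ref{p:old}}

Exactness fails because $F(it)\ne0$, while $|\E S^{it}|<1$ for $t\ne0$. Lemma \ref{l:mom} and Taylor's formula give
\[
\E\log S=-\frac1{2\alpha}+O(\alpha^{-3/2}),\quad \E\log^2S=\frac1\alpha+O(\alpha^{-3/2}),\quad\E|\log S|^3=O(\alpha^{-3/2}).
\]
The same holds for $S'$. For any random variable $Y$ with a finite third moment,
\[
\big\|\E f(\cdot-Y)-f+f'\,\E Y-f''\,\E Y^2/2\big\|_1\le\|f'''\|_1\,\E|Y|^3/6 .
\]
Apply this with $Y=\log(S/S')$ and with $Y=\log S$. \qed

\subsection*{Proof of Proposition \ref{p:zero}}

Suppose that the assertion fails for $K=k$, for every $k=1,2,\dots$. By conjugation we obtain designs with $\alpha=\alpha_k\ge k$, and points $s=\tau-it$ depending on $k$, such that
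\begin{equation}\label{e:contra}
|\tau|\le N,\qquad0\le t\le T_\alpha-K_k,\qquad e^{\pi t/2}|M(s)|\to0 ,
\end{equation}
where $K_k=\min(k,\alpha^{1/4})\to\infty$. Lemma \ref{l:mom} forces $t\to\infty$. The probability measure
\[
\nu_k=\sum_j\frac{\mu_j}2\,\delta_{t\mu_j}
\]
has mean $t/\alpha\le1/2+O(t^{-2/3})$ and support in $[0,2\sqrt t]$ for large $k$. Passing to a subsequence, we may assume that $\tau$ converges and that $\nu_k$ converges weakly to a probability measure $\nu$ with mean at most $1/2$.

\paragraph{Step 1: the phase.} Using principal logarithms, define
\[
\Psi(w)=-i\log w-\int\frac{\log(1-\mu/w)}\mu\,d\nu(\mu),\qquad h=\re\Psi ,
\]
where the integrand is $-1/w$ at $\mu=0$. Define $\Psi_k,h_k,G_k$ in the same way from $\nu_k$. Then $\Psi_k\to\Psi$ locally uniformly in the upper half-plane. We have $w\Psi'=-i-G$, and therefore
\begin{equation}\label{e:dh}
dh=-\re G\;d\log|w|+(1+\im G)\,d\arg w,\qquad
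\frac{\partial h}{\partial x}=-\frac{x\re G+y(1+\im G)}{|w|^2}.
\end{equation}
The substitution $u=t/w$ in (\ref{e:hankel}), together with (\ref{e:stir}), gives
\begin{equation}\label{e:oint}
|M(s)|\asymp t^{1/2}e^{-\pi t/2}\,\Big|\oint w^{\tau-1}e^{t\Psi_k(w)}\,dw\Big| .
\end{equation}
The contour starts and ends at $0$ and encloses $(0,t\mu_1]$. The integrand is analytic off $(-\infty,t\mu_1]$ and is $O(|w|^{\tau-1+r/2})$ at $0$, so the directions of approach to $0$ may be rotated within the left half-plane.

Let $w_+=4+2i$. In Steps 3 and 4 we find points $w_0$ and $w_-=-\delta+i/2$, with $0<\delta<1/2$, and paths $\mathcal P_k$ from $w_+$ to $w_-$. These paths have bounded length, lie in a fixed compact subset of the upper half-plane, and satisfy
\begin{equation}\label{e:goal}
h(w_\pm)<h(w_0),\qquad\sup_{\mathcal P_k}h_k\le h(w_0)+o(1),\qquad
\Big|\int_{\mathcal P_k}w^{\tau-1}e^{t\Psi_k}\,dw\Big|=e^{t\{h(w_0)+o(1)\}} .
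\end{equation}

\paragraph{Step 2: the estimates (\ref{e:goal}) contradict (\ref{e:contra}).} For the upper half of the contour, join $t$, $t+2i$ and $w_+$ by segments, follow $\mathcal P_k$, and join $w_-$ to $0$. For the lower half, take its mirror image.

On $y=2$, $x\ge4$, we have $|G_k|\le1/2$, and $\re G_k>0$ by Lemma \ref{l:cauchy}(a) with $m=1$. By (\ref{e:dh}), $h_k$ decreases on this half-line, and its limit is $0$. Hence $h(w_0)>h(w_+)\ge0$. On the segment from $t$ to $t+2i$ we have $h_k=O(1/t)$. On the segment from $w_-$ to $0$ we have $x\le-\delta|w|$, so Jensen's inequality gives
\[
-\re G_k(w)=\int\frac{\mu-x}{|w-\mu|^2}\,d\nu_k\ge\delta\int\frac{d\nu_k}{\mu+|w|}\ge\frac\delta2 .
\]
Thus $h_k(w)\le h_k(w_-)+(\delta/2)\log|w/w_-|$ there. Finally, $h_k(\bar w)=h_k(w)-2\arg w$, and $\arg w$ is bounded away from $0$ on $\mathcal P_k$.

It follows that all parts of the contour other than $\mathcal P_k$ contribute $O(e^{t\{h(w_0)-c\}})$. By (\ref{e:oint}), $e^{\pi t/2}|M(s)|\to\infty$, which is the required contradiction.

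\paragraph{Step 3: the case $\nu\ne\nu_*$.} By Lemma \ref{l:cauchy}, at every point with $y\ge1/2$ and $\re H\le0$ we have $\re H'>0$ and $x<1$. Also $\re H\le0$ for $x\le0$. So on each line of height $y\ge1/2$, $\re H$ has exactly one zero $X(y)\in[0,1)$. It is negative to the left of this zero and positive to the right. The function $X$ is real analytic, and it is positive unless $\nu=\delta_0$.

Write $H(X(y)+iy)=i\Lambda(y)$, so that $\Lambda=y(1+\kappa)$. Differentiating gives $1=\Lambda'\re(1/H')$, and hence $\Lambda'>0$. Since $\Lambda(1/2)<1\le\Lambda(1)$, there is a unique $y_0\in(1/2,1]$ with $\Lambda(y_0)=1$. The point $w_0=X(y_0)+iy_0$ is the only critical point of $\Psi$ in $\{y\ge1/2\}$, and $\Psi''(w_0)=-H'(w_0)/w_0\ne0$.

Let $\Theta(y)=\arg(X(y)+iy)$, and define
\[
\vartheta(y)=\begin{cases}\max_{[y,y_0]}\Theta,&1/2\le y\le y_0,\\ \min_{[y_0,y]}\Theta,&y_0\le y\le2,\end{cases}
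\qquad w(y)=y\{\cot\vartheta(y)+i\}.
\]
The function $\vartheta$ is nonincreasing. As $\Theta$ is analytic, $[1/2,2]$ splits into finitely many intervals on which $\vartheta$ is constant or equal to $\Theta$. We apply (\ref{e:dh}) on each.
\begin{itemize}
\item Where $\vartheta$ is constant, the path is radial. It lies in $\{\re G\le0\}$ for $y<y_0$ and in $\{\re G\ge0\}$ for $y>y_0$.
\item Where $\vartheta=\Theta$, we have $dh=(1-1/\Lambda)\,d\vartheta$.
\end{itemize}
In both cases $h(w(y))$ is nondecreasing for $y<y_0$ and nonincreasing for $y>y_0$.

Continue horizontally from $w(2)$ to $w_+$. We have $X(2)\le\re w(2)<4$, and $h$ strictly decreases on this segment by (\ref{e:dh}). Continue also from $w(1/2)$ to $i/2$. By Lemma \ref{l:cauchy}(c), $\partial h/\partial x>0$ for $y=1/2$ and $0<x<X(1/2)$. If $\nu\ne\delta_0$, this segment has positive length, so $h(i/2)<h(w_0)$. If $\nu=\delta_0$, then $\partial h/\partial x>0$ at $i/2$. In either case we can extend the path to $w_-$, for small $\delta$, so that $h\le h(w_0)$ throughout and $h(w_\pm)<h(w_0)$.

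The map $w(y)$ has a nonzero derivative at $y_0$. Indeed, $\vartheta'(y_0)=\min\{\Theta'(y_0),0\}$ from both sides. In a local coordinate with $\Psi=\Psi(w_0)-v^2$, the two branches of the path therefore lie in opposite halves of the cone $\{|\im v|\le|\re v|\}$. We may thus replace the path near $w_0$ by a short straight segment in the direction of steepest descent, joined to the rest inside the cone. No other point of the path is critical. A small displacement along $-\nabla h$, away from this segment and the endpoints, then gives $h<h(w_0)$ at all other points.

By Hurwitz's theorem, $\Psi_k$ has a critical point $w_k\to w_0$. Translate the central segment by $w_k-w_0$ to obtain $\mathcal P_k$. On this segment $h_k(w)\le h_k(w_k)-c|w-w_k|^2$, and elsewhere $h_k\le h(w_0)-c$. Rescaling by $t^{-1/2}$ and using dominated convergence, we find that the integral is $(c_0+o(1))\,t^{-1/2}e^{t\Psi_k(w_k)}$ with $c_0\ne0$. This proves (\ref{e:goal}).

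\paragraph{Step 4: the case $\nu=\nu_*$.} Take $w_0=w_*$. Now $t/\alpha\to1/2$, and
\[
\Psi'(w)=-\frac{i(w-w_*)^2}{w^2(w-1)},\qquad\re G(w)=\frac{(x-\frac12)(|w-\frac12|^2-\frac14)}{|w(w-1)|^2}.
\]
Consider the polygon with vertices $w_+,\ 2+2i,\ w_*,\ i/2$. By (\ref{e:dh}) and Lemma \ref{l:cauchy}(c), $h$ strictly decreases along it away from $w_*$. Extend it to $w_-$ with $\delta$ small. In the coordinate $v=\sqrt2e^{-7\pi i/12}(w-w_*)$ we have $\Psi=\Psi(w_*)+v^3/3+O(v^4)$. The polygon arrives along $\arg v=-\pi/3$ and leaves along $\arg v=5\pi/12$.

Let $\zeta=e^{i\pi/3}\{G_k(w_*)+i\}$, which tends to $0$, and let $z=t^{2/3}\zeta$. Lemma \ref{l:cauchy}(b) gives $\Psi_k'-\Psi'=O(|\zeta|+t^{-2/3})$ near $w_*$. Hence, for $v$ in a fixed complex neighborhood of $0$,
\begin{equation}\label{e:cubic}
\Psi_k-\Psi_k(w_*)=\frac{v^3}3-\zeta v+O\big\{(|\zeta|+t^{-2/3})|v|^2+|v|^4\big\}.
\end{equation}
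The inequality in Lemma \ref{l:cauchy}(b) and the bound on $t$ in (\ref{e:contra}) give
\begin{equation}\label{e:half}
-\sqrt2\,\re(ze^{-i\pi/12})\le t^{2/3}\Big(\frac{2t}\alpha-1\Big)\le c_*-K_k\Big(\frac\alpha2\Big)^{-1/3}+O(\alpha^{-2/3}).
\end{equation}

For a small fixed $\epsilon$, replace the polygon near $w_*$ by the segments $v=v_k+\ell e^{\pm5\pi i/12}$, $0\le\ell\le\epsilon$. The point $v_k\to0$ is chosen below. Join the ends to the polygon within the sectors where $\re v^3<0$. Off the two segments we have $h_k\le h(w_*)-c$. Passing to a further subsequence, there are two possibilities.

\emph{Suppose that $z$ is bounded.} Take $v_k=0$ and put $v=t^{-1/3}V$. By (\ref{e:cubic}), the exponent is $t\Psi_k(w_*)+V^3/3-zV+O\{t^{-1/3}(|V|^2+|V|^4)\}$. For small $\epsilon$ the cubic decay dominates the error term. So the integral equals
\[
c_k\,t^{-1/3}e^{t\Psi_k(w_*)}\{\Ai(z)+O(t^{-1/3})\},\qquad|c_k|\asymp1 .
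\]
At any zero of $\Ai$, the left side of (\ref{e:half}) is at least $\sqrt2\cos(\pi/12)|z_1|=c_*$. Therefore $z$ has distance at least $cK_kt^{-1/3}$ from all the zeros. They are simple and $K_k\to\infty$, so $t^{1/3}|\Ai(z)|\to\infty$. This proves (\ref{e:goal}).

\emph{Suppose that $|z|\to\infty$.} Then (\ref{e:half}) gives $|\arg\zeta|\le7\pi/12+o(1)$, and we may assume that $\arg\zeta$ converges. By (\ref{e:cubic}) and Rouch\'e's theorem, $\Psi_k$ has a critical point $v_k=(1+o(1))\sqrt\zeta$. Its second and third $v$-derivatives there are $(2+o(1))\sqrt\zeta$ and $2+o(1)$. Since $|\arg\sqrt\zeta|\le7\pi/24+o(1)$, both the quadratic and the cubic Taylor terms have negative real part on our segments. For small $\epsilon$,
\[
h_k(v)-h_k(v_k)\le-c(|\zeta|^{1/2}\ell^2+\ell^3).
\]
Rescale $\ell$ by $(t|\zeta|^{1/2})^{-1/2}$. The higher terms vanish in the limit because $t|\zeta|^{3/2}\to\infty$. By dominated convergence, the integral is asymptotic to a nonzero constant times $(t\sqrt\zeta)^{-1/2}e^{t\Psi_k(v_k)}$. As $t^{-2/3}\le|\zeta|\le1$, this again proves (\ref{e:goal}). \qed

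\subsection*{Proof of Theorem \ref{t:main}: upper bound}

The claimed bound is eventually decreasing in $\alpha$, so it suffices to treat each design at its own large value of $\alpha$. All estimates below are uniform over designs.

\paragraph{Construction.} Take $K$ from Proposition \ref{p:zero} with $N=\max(a,b)+1$. Put
\[
L=\frac{8\alpha}{\min(a,b,1)},\qquad\omega=\frac\alpha{10N^2},\qquad T_1=T_\alpha-K,\qquad T=T_1-D-1 ,
\]
where the constant $D>0$ is defined by $\omega D^2=NL+\alpha$. Thus $T=T_\alpha-O(1)$. Let $\chi_0$ be the even function that equals $1$ on $[0,T]$, equals $0$ on $[T+1,\infty)$, and is linear in between. Define the entire function
\[
\chi(s)=\sqrt{\omega/\pi}\int\chi_0(u)\,e^{\omega(s-iu)^2}\,du .
\]
With $\chi_0$ replaced by $1$, the right side would equal $1$. Gaussian tail bounds give, for $s=\tau+it$,
\begin{equation}\label{e:chi}
|1-\chi(s)|\le e^{\omega\tau^2-\omega(T-|t|)_+^2},\quad
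|\chi(s)|\le e^{\omega\tau^2-\omega(|t|-T-1)_+^2},\quad
|\chi'(it)|\le e^{-\omega(T-|t|)_+^2}.
\end{equation}
The prior gives $\log(\mu_SW)$ a density on $[-L,L]$ proportional to
\begin{equation}\label{e:g}
g(x)=\frac1{2\pi}\int_{-T_1}^{T_1}e^{-itx}\,\frac{F(it)\chi(it)}{M(it)}\,dt .
\end{equation}
The function $g$ is real by conjugate symmetry. It is bounded on $\mathbb R$, uniformly in $\alpha$, by Proposition \ref{p:zero} and (\ref{e:stir}).

\paragraph{Positivity.} We show that $g/f\to1$ uniformly on $[-L,L]$. Let $0\le x\le L$. Move the line of integration to $\re s=b+1/2$, both in (\ref{e:g}) and in the inversion formula for $f$. The only pole crossed is $s=b$. By (\ref{e:chi}), the horizontal sides at height $\pm T_1$ contribute $O(e^{\alpha/10-\omega D^2})=o(e^{-NL})$. The residues contribute $\{\chi(b)/M(b)-1\}e^{-bx}/B(a,b)=o(e^{-bx})$ to $g-f$.

On the new line, $F\chi/M$, extended by $0$ for $|t|>T_1$, converges to $F$ in $L^1$. To see this, first consider $|t|\le T/2$. There $\chi\to1$ uniformly, and Proposition \ref{p:zero} gives the integrable majorant $C(1+|t|)^{a+b}e^{-\pi|t|/2}$. Lemma \ref{l:mom} gives pointwise convergence. For $T/2<|t|\le T_1$, the integral of $|F\chi/M|$ is $O(\alpha^{a+b+1}e^{\alpha/10-\pi T/4})=o(1)$.

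Hence $g(x)-f(x)=o(e^{-bx})$, while $f(x)\ge ce^{-bx}$. For $-L\le x\le0$, use the line $\re s=-a-1/2$ in the same way. In particular, $0<g\le2f$ on $[-L,L]$ for large $\alpha$.

\paragraph{Error.} Let $g_L=g\,1_{[-L,L]}$ and $\tilde f(x)=\E g_L(x-\log S)$. By Lemma \ref{l:mom} and the choice of $L$,
\[
\mathsf P(|\log S|>L/4)+\mathsf P(|\log U|>L/4)\le Ce^{-2\alpha}.
\]
Since $g_L\le2f$, both $\tilde f$ and $f$ have mass $O(e^{-2\alpha})$ outside $[-L/2,L/2]$. For $|x|\le L/2$,
\begin{align*}
\tilde f(x)&=\E g(x-\log S)+O(e^{-2\alpha})=\frac1{2\pi}\int_{-T_1}^{T_1}e^{-itx}F(it)\chi(it)\,dt+O(e^{-2\alpha})\\
&=f(x)-f_0(x)+O(e^{-2\alpha}),
\end{align*}
where $f_0$ has Fourier transform $\hat f_0(t)=F(it)\{1-\chi(it)\}$. The last equality uses (\ref{e:chi}). The ratio $F'/F$ is bounded on the imaginary axis. So the Cauchy--Schwarz inequality, Plancherel's theorem, (\ref{e:stir}) and (\ref{e:chi}) give
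\[
\|f_0\|_1\le C(\|\hat f_0\|_2+\|\hat f_0'\|_2)\le C\Big(\int|F(it)|^2e^{-2(T-|t|)_+^2}\,dt\Big)^{1/2}\le CT^{a+b-1}e^{-\pi T}.
\]
As $\pi/2<2$, we conclude that $\|\tilde f-f\|_1\le C\alpha^{a+b-1}e^{-\pi T_\alpha}$. Normalizing $g_L$ at most doubles this distance. \qed

\subsection*{Proof of Theorem \ref{t:main}: lower bound}

For every prior and every real $t$, independence of $W$ and $S$ gives
\begin{equation}\label{e:low}
2\dtv(WS,U)\ge|F(it)-\E W^{it}\,\E S^{it}|\ge|F(it)|-|\E S^{it}| .
\end{equation}
Take $m=2k+1$ in Example 2. Up to scale, the limit (\ref{e:block}) is $S_\infty=1+\Gamma_k/\lambda$, where $\Gamma_k\sim\mathsf{Gamma}(k,1)$ and $\lambda=m(1-\rho)/(2\rho)$. Any $\lambda>0$ can be obtained, and the limiting shape parameter is $\alpha_k=(k+\lambda)^2/k$. We look for a real zero $t$ of $\E S_\infty^{it}$.

Put $t=2k+pk^{1/3}$ and $\lambda=k+qk^{1/3}$, with $(p,q)\in\mathbb R^2$ bounded. Then $\E S_\infty^{it}$ is a positive multiple of
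\[
I=\int_0^\infty\exp\big[k\varphi(z)+k^{1/3}\{ip\log(1+z)-qz\}\big]\frac{dz}z ,
\]
where
\[
\varphi(z)=2i\log(1+z)+\log z-z,\qquad\varphi'(z)=-\frac{(z-i)^2}{z(1+z)} .
\]
Deform the contour to the segment from $0$ to $i$, followed by the ray $z=i+(1+i)x$, $x\ge0$. On these pieces,
\[
\frac d{dy}\re\varphi(iy)=\frac{(1-y)^2}{y(1+y^2)},\qquad\frac d{dx}\re\varphi(z)=-\frac{2x^2}{|z|^2}.
\]
So $\re\varphi$ has a strict maximum at $i$ and decreases linearly at infinity. The contour outside any neighborhood of $i$ therefore makes an exponentially small relative contribution.

Near $i$, put $z=i+k^{-1/3}V/c_1$ with $c_1=2^{-1/6}e^{i\pi/12}$. The contour arrives along $\arg V=-5\pi/12$ and leaves along $\arg V=\pi/3$. Up to a constant, the exponent is
\[
V^3/3-\ell(p,q)V+O\{k^{-1/3}(|V|^2+|V|^4)\},\qquad\ell(p,q)=\frac{q-p(1+i)/2}{c_1}.
\]
After division by a continuous nonvanishing factor, $I$ thus equals $\Ai(\ell(p,q))+O(k^{-1/3})$, uniformly for bounded $(p,q)$.

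The map $\ell:\mathbb R^2\to\mathbb C$ is a real-linear isomorphism. Let $\ell(p_0,q_0)=z_1$. Then
\[
p_0-2q_0=2|z_1|\re c_1=2^{1/3}c_* .
\]
Because $z_1$ is a simple zero, the normalized integral has winding number $\pm1$ on the circle of radius $Ck^{-1/3}$ about $(p_0,q_0)$, for a large constant $C$. It therefore vanishes at some point inside. At that point,
\[
\alpha_k=4k+4q_0k^{1/3}+O(1),\qquad t=\frac{\alpha_k}2+(p_0-2q_0)k^{1/3}+O(1)=T_{\alpha_k}+O(1).
\]

Given a large $\alpha$, choose the least $k$ with $\alpha_k>\alpha$. Then $\alpha_k=\alpha+O(1)$ and $t=T_\alpha+O(1)$. As the block size tends to infinity, the shape parameter of the design eventually exceeds $\alpha$, and $\E S^{it}\to0$. Now (\ref{e:low}) and (\ref{e:stir}) give $\Delta(\alpha)\ge|F(it)|/2\ge c\,\alpha^{a+b-1}e^{-\pi T_\alpha}$. \qed

\subsection*{Proof of Theorem \ref{t:exist}}

In both parts the eigenvalues are distinct. Rescale so that $1=\mu_1>\dots>\mu_r$, where $\mu_j=2\lambda_j$, and write $M(s)=\E S^s$ in this scale. Put $y_j=-\log\mu_j$. Collapsing the contour in (\ref{e:hankel}) onto $[1,\infty)$ gives the classical Smirnov-type formula
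\begin{equation}\label{e:smir}
\frac{M(s)}{\Gamma(1+s)}=\int_0^\infty e^{-sy}q(y)\,dy,\qquad
q(y)=\frac{\sin(\pi J(y)/2)}{\pi\prod_j|1-e^{y-y_j}|^{1/2}},
\end{equation}
where $J(y)=\#\{j:y_j<y\}$. It is valid for $\re s>\max(-1,-r/2)$.

(i) If an exact prior exists, then $F(s)=\E W^s\,M(s)$ for $-a<\re s<b$, and all three expectations converge absolutely. Since $F$ has no zeros, it suffices to find a zero of $M$ with $-1/2<\re s<0$.

Near $y_j$, the function $q$ vanishes on one side. On the other side it is a smooth function times $|y-y_j|^{-1/2}$, with leading coefficient $\pm c_j/\pi$, where $c_j=\prod_{l\ne j}|1-\mu_l/\mu_j|^{-1/2}$. Subtract $\pm(c_j/\pi)|y-y_j|^{-1/2}e^{-2|y-y_j|}$ on that side, for each $j$. For $|\re s|<1$, the remainder times $e^{-y\re s}$ is absolutely continuous on $\mathbb R$ with integrable derivative. Its transform is therefore $O(1/|\im s|)$. The subtracted terms are gamma integrals. So there are fixed numbers $\omega_j$ of modulus one such that, as $t\to+\infty$,
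\begin{equation}\label{e:exp}
\sqrt{\pi t}\,\frac{M(s+it)}{\Gamma(1+s+it)}=\sum_j\omega_jc_j\mu_j^{s+it}+o(1),
\end{equation}
locally uniformly in $|\re s|<1$.

Put $d_j=c_j\mu_j^{-1/2}$. Lagrange interpolation gives
\[
\sum_j(-1)^{j-1}d_j^2=\sum_j\frac{\mu_j^{r-2}}{\prod_{l\ne j}(\mu_j-\mu_l)}=0 .
\]
As $r\ge3$, it follows that $d_j^2\le\sum_{l\ne j}d_l^2<(\sum_{l\ne j}d_l)^2$ for every $j$. By continuity, for some $\tau_0\in(-1/2,0)$ each number $c_j\mu_j^{\tau_0}$ is less than the sum of the others. These numbers are then the side lengths of a closed polygon. That is, $\sum_j\omega_j'c_j\mu_j^{\tau_0}=0$ for some $\omega_j'$ of modulus one, and we may take $\omega_1'=\omega_1$.

By Kronecker's theorem, there is a sequence $t\to\infty$ along which $\omega_j\mu_j^{it}\to\omega_j'$ for all $j$. Along it, (\ref{e:exp}) converges to $\sum_j\omega_j'c_j\mu_j^s$. This function vanishes at $\tau_0$ but not identically. By Hurwitz's theorem, $M$ has zeros with real part arbitrarily close to $\tau_0$.

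(ii) Let $\delta=(1/2-a)/2$ and $\epsilon<e^{-2}$. We work in the strip $-a-\delta\le\tau\le b+\delta$, where $s=\tau+it$. There $\tau\ge-1/2+\delta$. Let $M_1(s)=\Gamma(1/2+s)/\sqrt\pi$ and $q_1$ be the functions in (\ref{e:smir}) for $r=1$. Put
\[
\psi(y)=e^{-\tau y}\{q(y)-q_1(y)\},\qquad d(y)=\min\{1,\min_j|y-y_j|\}.
\]
On $(0,y_2-1)$, both $q/q_1-1$ and its derivative are $O(e^{y-y_2})$. The $y_j$ are separated by at least $2$, so for all $y>0$ other than the $y_j$,
\[
|\psi|+d\,|\psi'|\le Ce^{-\delta y}\min(1,e^{y-y_2})\,d^{-1/2}\le C\epsilon^{\delta/2}e^{-\delta y/2}d^{-1/2}.
\]
Remove the intervals of radius $1/(1+|t|)$ about the $y_j$ and, for $|t|\ge1$, integrate by parts on the rest. This gives $|\int e^{-ity}\psi\,dy|\le C\epsilon^{\delta/2}(1+|t|)^{-1/2}$. Since $|M_1(s)/\Gamma(1+s)|\ge c(1+|t|)^{-1/2}$, we obtain $|M/M_1-1|\le C\epsilon^{\delta/2}$ throughout the strip.

Now $F/M_1=\E(V_1/V_2)^s$ for independent $V_1\sim\mathsf{Beta}(a,1/2-a)$ and $V_2\sim\mathsf{Gamma}(b,1)$. This function decays exponentially in the strip, and its only poles there are simple poles at $-a$ and $b$. The density $f_1$ of $\log(V_1/V_2)$ is continuous and positive. Moving the inversion contour to the edges of the strip shows that $f_1(x)\asymp\min(e^{ax},e^{-bx})$.

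For small $\epsilon$, let $g$ be the inverse Fourier transform of $F(it)/M(it)$. The same contour shifts, applied to $(F/M_1)(M_1/M-1)$, give
\[
|g(x)-f_1(x)|\le C\epsilon^{\delta/2}\min(e^{ax},e^{-bx}).
\]
So $g$ is positive and integrable for small $\epsilon$, and its integral is $F(0)/M(0)=1$. Giving $\log W$ the density $g$ yields an exact prior. \qed

\subsection*{Proof of Theorem \ref{t:exact}}

We return to the original scale of $S$. Put $\bZ=(\sigma^2W)^{-1/2}\bdelta$ and $S=\bZ^T\bC^T\bP\bC\bZ$, and let $p_1$ be the $\mathsf{Normal}(\mathbf 0,\bD)$ density. Integrating the Laplace transform of $S$ shows that $m_a=\int S^{-a}p_1(\bZ)\,d\bZ$. This is finite for $a<(n-1)/2$. Under (\ref{e:tilt}), the pair $(W,\bZ)$ has density $W^{a-1}(1+WS)^{-a-b}p_1(\bZ)/\{B(a,b)m_a\}$. The pair $(U,\bZ)$, with $U=WS=v_n/\sigma^2$, therefore has density
\[
\frac{U^{a-1}(1+U)^{-a-b}}{B(a,b)}\cdot\frac{S^{-a}p_1(\bZ)}{m_a}.
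\]
Both factors are probability densities, so (\ref{e:tilt}) is proper and $R_n^2\sim\mathsf{Beta}(a,b)$. Moreover, (\ref{e:tilt}) is the marginal of
\begin{equation}\label{e:aug}
\pi(W,\bdelta,\gamma\mid\sigma^2,\bphi,\bpsi)=\frac{W^{a-1}\gamma^{a+b-1}\exp\{-\gamma(1+v_n/\sigma^2)\}}{\Gamma(a)\Gamma(b)\,m_a(\bphi,\bpsi)}\,p_0(\bdelta\mid W),
\end{equation}
which is Gaussian in $\bdelta$ with the stated covariance.

Finally, under any centered normal law for $\bdelta$, the variable $v_n$ is stochastically bounded above by a multiple of $\chi^2_{n-1}$. Hence $\E(v_n/\sigma^2)^{-(n-1)/2}=\infty$, and the same holds under any mixture of such laws. This moment is finite for $\mathsf{BP}(a,b)$ when $a>(n-1)/2$. \qed

\end{document}
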